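\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\RM}{RM}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\newcommand{\CK}{\mathcal K}
\newcommand{\Ff}{\mathbb F}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{A Locally Compact Projective Plane of Morley Rank Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We show that Zilber's trichotomy fails for locally compact structures with continuous operations. Our main result is the construction of a non-discrete, locally compact topological projective plane which is almost strongly minimal and interprets no infinite group. It follows that the complex plane is not the only locally compact projective plane with discontinuous collineations. The proof carries out a collapsed Hrushovski construction along an inverse system of finite graphs, using parity covers to remove unwanted configurations.
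\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the amount of topology needed for Zilber's trichotomy (here, the assertion that a strongly minimal structure is either locally modular or interprets an algebraically closed field). In general the assertion is false, by Hrushovski \cite{Hr}. Baldwin \cite{Ba} used Hrushovski's method to build an almost strongly minimal non-Desarguesian projective plane, and Tent \cite{Te} obtained generalized $n$-gons in the same way. On the other hand, the trichotomy holds for Zariski geometries \cite{HZ} and for structures interpreted in algebraically closed fields \cite{Ca,CHY}. The proofs of these positive results rest on a topology, which lets one pass from secants to tangents.

One may therefore ask whether the counterexamples are ruled out as soon as the universe is locally compact and the basic operations are continuous. Projective planes are a natural test case, since they are non-linear by definition and have an extensive topological theory \cite{CPP}. Recall that a \emph{topological projective plane} has Hausdorff topologies on its points and on its lines, for which joining distinct points and intersecting distinct lines are continuous.

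\begin{question}\label{Q}
Let $X$ be a non-discrete, locally compact topological projective plane.
\begin{enumerate}
\item If $X$ has finite Morley rank, must it be the complex projective plane? Must it at least interpret an infinite field?
\item If $X$ has a discontinuous collineation, must it be the complex projective plane?
\end{enumerate}
\end{question}

For Desarguesian planes both answers are positive. Indeed, infinite superstable division rings are algebraically closed fields \cite{Ch}, and among the non-discrete locally compact division rings only $\mathbb C$ is algebraically closed or has discontinuous automorphisms. The analog of (2) also holds for simple Lie groups (see \cite{Kr}). As far as we know, the complex plane has been the only known example satisfying either hypothesis. Our main result answers (1) in the negative:

\begin{introtheorem}\label{T: main}
There is a topological projective plane $X$ with the following properties.
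\begin{enumerate}
\item The spaces of points and lines are locally compact, second countable and totally disconnected, and have no isolated points.
\item As an incidence structure, $X$ is almost strongly minimal. Each line is strongly minimal and not locally modular, and the set of points has Morley rank $2$.
\item $X$ interprets no infinite group. In particular, $X$ is not Desarguesian.
\end{enumerate}
\end{introtheorem}

Introducing coordinates gives a topological counterexample to the trichotomy itself:

\begin{introtheorem}\label{T: ternary}
There are a locally compact Polish space $K$ without isolated points and a continuous map $\tau:K^3\to K$ such that $(K,\tau)$ is strongly minimal, is not locally modular, and interprets no infinite group.
\end{introtheorem}

Uncountable categoricity then answers Question \ref{Q}(2):

\begin{introtheorem}\label{T: collineations}
The plane $X$ has $2^{2^{\aleph_0}}$ collineations, of which at most $2^{\aleph_0}$ are continuous. It carries $2^{2^{\aleph_0}}$ distinct locally compact plane topologies.
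\end{introtheorem}

Let us stress that these results concern \emph{locally} compact planes. We do not settle either part of Question \ref{Q} for compact planes, or for connected ones. We also note that analytic models of some Hrushovski constructions were already known. For instance, the complex field with a Liouville function is $\omega$-stable \cite{Ko}. That structure, however, has infinite rank and contains a field from the outset.

The first-order theory of $X$ is a variant of Baldwin's, and what is new is the topology. The difficulty is that the axioms prescribe the exact number of solutions of each system of incidence conditions, over \emph{every} tuple of parameters. There are continuum many such tuples, and continuity forces us to treat a whole open set of them at once. Such a set will contain both tuples that need a further solution and tuples that must not receive one.

We obtain $X$ as a limit of finite graphs, whose vertices stand for compact open sets. Section 2 gives the axioms to be met. In Section 3 we show how to refine a finite graph so that a given configuration disappears, while certain other configurations (the \emph{promises}) persist. Section 4 contains the construction. The main point is then Proposition \ref{P: limits}, which says roughly that predimension cannot increase when a configuration degenerates. In Section 6 we use it to show that the number of solutions over any fixed tuple eventually settles at the right value. The three theorems are deduced in Section 7.

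We end with a word on sources. Section 2 adapts arguments of Hrushovski and Baldwin, with proofs included because our class of graphs differs slightly from theirs. The parity covers of Section 3 are the gadgets of Tseitin \cite{Ts} and of Cai, F\"urer and Immerman \cite{CFI}; related covers are used to remove cycles in \cite{HKN}. Proposition \ref{P: limits} is a combinatorial counterpart of the \emph{detection of closure} in \cite{Ca,CHY}. Beyond this, we use only basic facts about strongly minimal sets, for which see \cite{TZ}.

\section{Full Planes}

\begin{convention}
All graphs are bipartite, with vertices of two \emph{types} (points and lines), and homomorphisms preserve types. A projective plane is identified with its incidence graph. A \emph{subgraph} need not be induced, and the image of a graph under a homomorphism has only the image edges. A \emph{set} of vertices carries the induced graph structure.
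\end{convention}

\subsection{Predimension and Obstructions}

For a finite graph $F$, let $|F|$ be its number of vertices, and let $\delta(F)$ be $2|F|$ minus its number of edges. For disjoint sets $T,Y$ we write $\delta(T/Y)=\delta(T\cup Y)-\delta(Y)$, with a subscript if the ambient graph is in doubt. A finite set $C$ in a graph $G$ is \emph{strong}, written $C\le G$, if $\delta(T/C)\geq 0$ for all finite $T\sub G\sm C$. Since $\delta$ is submodular, $\le$ is transitive and strong sets are closed under intersection. So if $\delta$ is bounded below, every finite set has a least strong superset.

\begin{definition}
A \emph{pair} $(A,B)$ is a finite graph on a disjoint union $A\cup B$ of non-empty sets such that:
\begin{enumerate}
\item there are no edges within $A$, and every vertex of $A$ has a neighbor in $B$;
\item $\delta(B/A)=0$, and $\delta(T/A)>0$ whenever $\emptyset\ne T\subsetneq B$.
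\end{enumerate}
If $|B|=1$, the pair is a path of length two, and we call it a \emph{join}.
\end{definition}

The following is immediate from the definition.

\begin{lemma}\label{L: pairs}
Let $(A,B)$ be a pair.
\begin{enumerate}
\item If $\emptyset\neq T\sub B$, then $\delta(T/(A\cup B)\sm T)\le 0$, with equality only for $T=B$.
\item If $Y\subsetneq A\cup B$ meets $B$, then $\delta(Y\cap B/Y\cap A)\geq 1$.
\item $B$ is connected. If $|B|\geq 2$, then each vertex of $B$ has degree at least $3$ and at most one neighbor in $A$; in particular $|A|\le|B|$.
\end{enumerate}
\end{lemma}

\begin{definition}
Put $\mu(A,B)=1$ for joins, and $\mu(A,B)=4|A|$ for all other pairs. A graph is \emph{excessive} if it consists of $\mu(A,B)+1$ copies of a pair $(A,B)$, glued along $A$ and otherwise disjoint. Let $\CK$ be the class of finite graphs which have no excessive subgraph, and in which every non-empty subgraph has $\delta\geq 2$. A pair is \emph{large} if it belongs to $\CK$ and is not a join.
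\end{definition}

Thus the $4$-cycle is excessive, and every other excessive graph has minimum degree at least $3$.

Suppose $(A,B)$ is a pair and $A$ is also a set of vertices of a graph $G$ (which may have edges within $A$). We write $G\oplus B$ for the graph obtained by attaching $B$ to $G$, using only the edges of the pair. A \emph{copy of $B$ over $A$} in $G$ is the image of $B$ under an injective homomorphism $A\cup B\to G$ fixing $A$.

\begin{lemma}\label{L: copies}
Suppose $A\sub C\le G$, and let $E$ be a copy of $B$ over $A$. Then either $E\sub C$, or else $E\cap C=\emptyset$ and $C\oplus B\cong C\cup E\le G$. If $G$ has no excessive subgraph, then some finite strong superset of $C$ contains all copies of $B$ over $A$.
\end{lemma}
\begin{proof}
If $E\not\sub C$, then Lemma \ref{L: pairs}(1) gives $\delta(E\sm C/C)\le 0$, with equality only if $E$ misses $C$ and there are no additional edges. This proves the first assertion. For the second, adjoin copies to $C$ one at a time. They are pairwise disjoint, so the process stops after at most $\mu(A,B)$ steps.
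\end{proof}

\begin{definition}
Let $(A,B)$ be a large pair with $A\sub G$. An \emph{obstruction} to $(A,B)$ in $G$ is an excessive subgraph of $G\oplus B$ which meets $B$. It is \emph{standard} if it consists of $A$, $B$, and $\mu(A,B)$ further disjoint copies of $B$ over $A$.
\end{definition}

The next lemma is a form of Hrushovski's algebraic amalgamation lemma.

\begin{lemma}\label{L: obstructions}
Let $F$ be an obstruction to the large pair $(A,B)$ in $G$.
\begin{enumerate}
\item If $F$ is a $4$-cycle, then its vertices lie in $A\cup B$.
\item $|F|$ is bounded in terms of $|B|$.
\item If $A\sub C\le G$ and $C\oplus B$ has no excessive subgraph, then $F$ is standard.
\end{enumerate}
\end{lemma}
\begin{proof}
In a $4$-cycle meeting $B$, a vertex outside $A\cup B$ would be opposite to a vertex of $B$ with two neighbors in $A$. This gives (1), and disposes of $4$-cycles in (2) and (3).

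So suppose $F$ is formed from a pair $(A',B')$ which is not a join, with copies $E_i$ for $0\le i\le 4|A'|$. We compute $\delta$ in $F$, so that $\delta(F)=2|A'|$. For any $Y\sub F$ we have
\[
\delta(Y)=2|Y\cap A'|+\sum_i\delta(Y\cap E_i/Y\cap A').
\]
By Lemma \ref{L: pairs}(2), we conclude:
\begin{itemize}
\item[$(*)$] If $\delta(Y)\le\delta(F)$, then all but at most $2|A'|$ indices $i$ satisfy $E_i\cap Y=\emptyset$ or $A'\cup E_i\sub Y$.
\end{itemize}

First assume that $A'$ misses $B$. Choose $i$ such that $T=E_i\cap B$ is non-empty. Then $\delta(T/F\sm T)\geq 0$, with equality only if $T=B$ and all edges of $(A,B)$ lie in $F$. By Lemma \ref{L: pairs}(1), equality holds and $T=E_i$. Thus $F$ is standard, and both (2) and (3) hold.

Now assume that $A'$ meets $B$. Since $\delta(F\sm B)\le\delta(F)$, it follows from $(*)$ that at least $2|A'|+1$ of the $E_i$ lie in $B$. So $|A'|,|B'|\le|B|$, proving (2). Under the hypotheses of (3), let $Y=F\cap(C\cup B)$. As $C\le G$, we have $\delta(Y)\le\delta(F)$. One of the copies inside $B$ satisfies the alternative in $(*)$, whence $A'\sub Y$. For each $i$, the set $T=E_i\sm Y$ then has $\delta(T/F\sm T)\geq 0$, again because $C\le G$. So $T$ is empty or equal to $E_i$. The latter is impossible, since $E_i$ contains a neighbor of a vertex in $A'\cap B$. Hence $F\sub C\oplus B$, contrary to hypothesis.
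\end{proof}

\subsection{The Theory of a Full Plane}

\begin{definition}
An infinite projective plane $M$ is \emph{full} if its finite subgraphs belong to $\CK$, and every large pair $(A,B)$ with $A\sub M$ has an obstruction in $M$.
\end{definition}

By Lemma \ref{L: obstructions}(2), fullness is expressed by a set of first-order sentences.

\begin{proposition}\label{P: full}
Every full plane satisfies clauses (2) and (3) of Theorem \ref{T: main}.
\end{proposition}
\begin{proof}
We may assume that the plane $M$ is sufficiently saturated.

Any extension $C\le C'$ in $\CK$ is a finite chain of strong extensions of three kinds: attaching a pair, adding a vertex with one neighbor, and adding a vertex with no neighbors. Indeed, if some non-empty $B\sub C'\sm C$ has $\delta(B/C)=0$, then a minimal such $B$ forms a pair with its set of neighbors in $C$, which is non-empty as $\delta(B)\geq 2$. Otherwise, any vertex outside $C$ with a neighbor in $C$ gives a step of the second kind. If there is no such vertex, any vertex outside $C$ gives a step of the third kind. In each case the enlarged set is strong in $C'$.

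Let $C\le M$. By Lemma \ref{L: copies}, every finite $C'\supseteq C$ with $\delta(C')=\delta(C)$ is contained in $\acl(C)$. Consequently:
\begin{itemize}
\item[$(\dagger)$] If $v\notin\acl(C)$ has a neighbor in $C$, then it has exactly one, and $C\cup\{v\}\le M$.
\end{itemize}

\begin{claim}
If $C\le M$ and $C\le C'\in\CK$, then $C'$ is isomorphic over $C$ to a strong subset of $M$.
\end{claim}
\begin{proof}
It suffices to treat the three kinds of steps. A join is realized in $M$, and the realization lies outside $C$ because $C'$ has no $4$-cycle. A large pair has a standard obstruction by Lemma \ref{L: obstructions}(3). As $C'\in\CK$, one of the resulting copies in $M$ is not contained in $C$. In both cases we conclude by Lemma \ref{L: copies}.

Steps of the second kind are provided by $(\dagger)$ and saturation. For the third kind, if $C$ is empty take any vertex of the correct type. If not, use $(\dagger)$ to attach to $C$ a path of length two or three. Its endpoint $v$ satisfies $C\cup\{v\}\le M$.
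\end{proof}

By back-and-forth, isomorphisms between strong subsets of $M$ are elementary. So by $(\dagger)$, the set of neighbors of a vertex has a unique non-algebraic type over each strong set containing that vertex. It is therefore strongly minimal. Projecting from three non-collinear points off a line shows that $M$ is in the definable closure of that line and finitely many parameters. Thus $M$ is almost strongly minimal, and Morley rank is additive.

If $C\le C'\le M$ and $C$ contains both a point and a line, then
\begin{equation}\label{E: rank}
\RM(C'/C)=\delta(C')-\delta(C).
\end{equation}
Indeed, the three kinds of steps have ranks $0$, $1$ and $2$. For the last, use the path of length two above, whose middle vertex is definable from its ends. So the set of points has rank $2$. A generic line is the canonical base of the generic type of a point on it, and is not algebraic over that point. Hence $M$ is not one-based, and its lines are not locally modular.

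Finally, we give Hrushovski's argument against groups. Suppose a group of rank $n\geq 1$ is interpretable over a small submodel, and let $g_0,\dots,g_3$ be independent generic elements. Over the submodel, each $g_i^{-1}g_j$ ($i<j$) is interalgebraic with a real tuple $a_{ij}$. Choose a finite strong subset $C$ of the submodel, containing a point and a line, over which all of this already holds. Let $D$ be a finite strong set containing $C$ and the $a_{ij}$, and put
\[
D_m=D\cap\acl(C\cup\{a_{ij}:i,j\neq m\}),\qquad m=0,\dots,3.
\]
The least strong superset of a finite set is algebraic over it, so the $D_m$ and their intersections are strong. Over $C$, each $D_m$ has rank $2n$, and the union of any two has rank $3n$. It follows that the intersection of two has rank $n$ and is algebraic over the tuple $a_{ij}$ it contains. So the intersection of three has rank $0$. By \eqref{E: rank} and inclusion-exclusion,
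\[
\delta(D_0\cup\dots\cup D_3)-\delta(C)\le 4\cdot 2n-6n=2n.
\]
Passing to the least strong superset does not increase $\delta$. So by \eqref{E: rank} the union has rank at most $2n$, whereas its rank is $3n$. This contradiction shows that no infinite group is interpretable. In particular $M$ has no coordinatizing division ring.
\end{proof}

\section{Promises and Parity Covers}

Our task is now to build a full plane with a locally compact topology. In this section we describe how its finite approximations will be refined.

\begin{definition}
Let $G$ be a finite graph.
\begin{enumerate}
\item A \emph{cover} of $G$ is a finite graph $G'$ with a surjective homomorphism $p:G'\to G$ such that, whenever $p(u)$ is adjacent to $v$, the vertex $u$ has a neighbor in $p^{-1}(v)$. A \emph{lift} of a homomorphism $s$ into $G$ is a homomorphism $s'$ with $ps'=s$. A lift of a subgraph is a lift of its inclusion map.
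\item A \emph{promise} on $G$ consists of a pair $(A,B)\in\CK$ and a set of injective homomorphisms $s:A\cup B\to G$. We say that these maps are \emph{promised}, and call $s|_A$ the \emph{base} of $s$.
\item Suppose $G$ carries finitely many promises. A cover is \emph{admissible} if, for each promise, every lift of the base of a member extends to a lift of some member. The cover then inherits each promise, whose members become all lifts of the old members.
\end{enumerate}
\end{definition}

Admissible covers are closed under composition. We will produce them with the following construction.

Let $F$ be a non-empty finite graph of minimum degree at least $2$, and fix a function $\chi$ from its vertices to $\Ff_2$ with total sum $1$. Let $U$ be a subgraph of $G$, and $\iota:U\to F$ a homomorphism. A \emph{label} for $v\in U$ is an $\Ff_2$-valued function on the edges of $F$ at $\iota(v)$, with sum $\chi(\iota(v))$. Vertices outside $U$ have only the empty label. The associated \emph{parity cover} of $G$ consists of the labelled vertices $(v,f)$. We make $(u,f)$ adjacent to $(v,g)$ if $uv$ is an edge of $G$ and, in case $uv$ is an edge of $U$, the labels $f$ and $g$ agree on $\iota(uv)$. This is a cover, because any one value of a label can be prescribed.

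\begin{lemma}\label{L: parity}
In the above situation:
\begin{enumerate}
\item No homomorphism $F\to U$ which is a section of $\iota$ lifts to the parity cover.
\item Let $(A,B)$ be a pair and $s:A\cup B\to G$ an injective homomorphism, with $\iota$ injective on $s(A\cup B)\cap U$. Suppose some lift of $s|_A$ does not extend to a lift of $s$. Then there is a non-empty $T\sub s(B)\cap U$ such that each edge of $F$ meeting $\iota(T)$ comes from an edge which belongs both to $U$ and to the image of $s$, and which has its ends in $T\cup s(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), add up all the labels of a lift. Each edge is counted twice, so $\chi$ would have sum $0$.

For (2), regard the values of the labels on $s(B)\cap U$ as unknowns. Each edge common to $U$ and the image of $s$ either identifies two unknowns or, if it meets $s(A)$, prescribes the value of one. By injectivity, no unknown is involved twice. After these substitutions there remains one linear equation for each vertex of $s(B)\cap U$. If the system is inconsistent, then the equations indexed by some non-empty $T$ add up to one with no unknowns. So every unknown at a vertex of $T$ was either prescribed or identified with an unknown at another vertex of $T$, as required.
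\end{proof}

We now single out two kinds of configurations which can be destroyed without breaking a promise. \textbf{For the rest of this section, $G$ is a finite graph with finitely many promises.}

\begin{definition}
Let $F$ be a subgraph of $G$. A non-empty set $S$ of vertices of $F$ is \emph{removable} if one of the following holds:
\begin{enumerate}
\item $S$ is a single vertex of degree at most $1$ in $F$.
\item There is a promised map $s:A\cup B\to G$ with $S\sub s(B)$, such that every edge of $F$ meeting $S$ belongs to the image of $s$ and has its ends in $S\cup s(A)$. We then say that $s$ \emph{witnesses} that $S$ is removable.
\end{enumerate}
\end{definition}

Note that in either case $\delta_F(S/F\sm S)\geq 0$.

\begin{definition}
A homomorphism $\rho$ from $G$ to another graph is \emph{adapted} if, for every member $s$ of a promise, $\rho s$ is injective, and every homomorphism $s'$ with the same base and with $\rho s'=\rho s$ belongs to the same promise. If in this situation $s(B)\cap s'(B)=\emptyset$, we call the union of the images of $s$ and $s'$ a \emph{twin}.
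\end{definition}

\begin{proposition}\label{P: kill}
Let $p:G'\to G$ be an admissible cover, and $F$ a non-empty subgraph of $G$. Assume that $F$ has no removable set, or that $F$ is a twin for some adapted $\rho$. Then there is an admissible cover $G''\to G'$ such that $F$ has no lift to $G''$.
\end{proposition}
\begin{proof}
In both cases $F$ has minimum degree at least $2$. In the first case, take the parity cover of $G'$ in which $U$ consists of all vertices and edges lying over $F$, and $\iota=p$. By Lemma \ref{L: parity}(1), $F$ does not lift. If the cover were not admissible, Lemma \ref{L: parity}(2) would give a set $T$ with $p(T)$ removable.

Now let $F$ be the twin given by $s,s':A\cup B\to G$. The idea is to keep one of its two halves over each lift of the base. For each lift $c$ of $s|_A$ to $G'$ which extends to a lift of $F$, let $U_c$ be the union of the images of all such extensions. Form the parity cover associated with $p:U_c\to F$, and let $G''$ be the fiber product of these covers over $G'$. Then $G''$ is a cover, and a map lifts to $G''$ exactly when it lifts to each factor. So $F$ does not lift.

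To check admissibility, let $r:A_1\cup B_1\to G'$ be promised, and fix a lift of its base to $G''$. Suppose this lift does not extend in the factor indexed by $c$, and take $T$ as in Lemma \ref{L: parity}(2). Each vertex of $s(A)$ has two neighbors in $F$ with the same image under $\rho$, while $\rho pr$ is injective. Hence $p(T)\sub s(B)\cup s'(B)$. By Lemma \ref{L: pairs}(1),
\[
0\geq\delta_F(p(T)/F\sm p(T))\geq\delta(r^{-1}(T)/A_1)\geq 0.
\]
Thus $T=r(B_1)$, the whole image of $r$ lies in $U_c$, and $p(T)$ is one of $s(B)$ and $s'(B)$. (It cannot be both, since $\rho pr$ is injective.) So $pr$ is an isomorphism onto one half of $F$, and $r(A_1)=c(A)$. In particular, a promised map with this base can fail to lift only in the factor $c$.

Choose a lift of $F$ to $G'$ extending $c$. Its two halves give maps $r_1,r_2:A_1\cup B_1\to G'$ with the same base as $r$ and with $\rho pr_i=\rho pr$. Since $\rho$ is adapted, both belong to the promise containing $r$. As $B_1$ is connected, $r_i$ lifts in the factor $c$ if and only if the sum of $\chi$ over $pr_i(B_1)$ equals the sum of the prescribed values on the edges between $pr_i(B_1)$ and $s(A)$. The prescribed values for the two halves add up to the sum of $\chi$ over $s(A)$. Since $\chi$ has total sum $1$, exactly one of the two conditions holds. The corresponding $r_i$ then lifts in every factor.
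\end{proof}

\section{Building the Plane}

\subsection{The Tower}

We construct finite graphs $G_1,G_2,\dots$, each with finitely many promises. The graph $G_1$ is a single edge, with no promises. The graph $G_{n+1}$ will consist of an admissible cover $H_{n+1}$ of $G_n$, possibly with some pairs attached.

The vertices so attached, and all later vertices lying over them, are \emph{born} at time $n+1$. Vertices over $G_1$ are born at time $1$. A vertex of $G_n$ born by time $m\le n$ has an image in $G_m$. For a subgraph $U$ of $G_n$, we write $U(m)$ for the image in $G_m$ of the part of $U$ born by time $m$.

To obtain $H_{n+1}$, list the subgraphs of $G_n$ and consider them one at a time, starting with $G_n$ as the current graph. If the current graph has an admissible cover to which the subgraph under consideration does not lift, pass to such a cover. At the end of the list, replace each vertex by two copies, with adjacency pulled back. This last cover is clearly admissible, and the result is $H_{n+1}$.

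We set $G_{n+1}=H_{n+1}$ unless $n+1$ is one of the \emph{special times} $2,4,8,\dots$. At a special time $2t$, call a subgraph of $H_{2t}$ \emph{mature} if its vertices are born by time $t$ and have distinct images in $G_t$. We form $G_{2t}$ and its promises by the following rules.

\begin{enumerate}
\item[(R)] Suppose $s$ belongs to a promise on $H_{2t}$ whose pair is large, and $s$ witnesses a removable set in a mature excessive subgraph. Then delete from that promise all members with the same base as $s$. We say that this base is \emph{released}.
\item[(J)] For each mature set of two vertices of the same type with no common neighbor, attach a common neighbor. For each of the two types, make a promise consisting of all paths of length two in $G_{2t}$ whose ends have that type and form a mature set.
\item[(B)] Let $A\sub H_{2t}$ be mature, and let $(A,B)$ be a large pair with $|B|\le t$, taken up to isomorphism over $A$. If there is no obstruction $F$ to $(A,B)$ in $H_{2t}$ with $F\sm B$ mature, then attach $B$, and make a promise whose only member is the inclusion of $A\cup B$. We call the attached set a \emph{block}.
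\end{enumerate}

The finitely many sets attached by (J) and (B) are disjoint, with no edges between them.

\begin{definition}
A subgraph of $G_n$ \emph{survives} if it lifts to $H_{n+1}$.
\end{definition}

Subgraphs of surviving graphs survive. By Proposition \ref{P: kill} and the choice of $H_{n+1}$, we have:

\begin{lemma}\label{L: survive}
A non-empty surviving subgraph of $G_n$ has a removable set, and is not a twin for any adapted map on $G_n$.
\end{lemma}

The adapted maps we need are as follows. Suppose $1\le m<n$ and the interval $(m,n]$ contains at most one special time. If it contains none, let $\rho_{m,n}$ be the projection $G_n\to G_m$. If it contains the special time $2t$, then $t\le m$, so the bases used at time $2t$ map injectively to $G_m$. Let $G_m^+$ be obtained by attaching the joins and blocks of time $2t$ to $G_m$, over the images of their bases. Define $\rho_{m,n}:G_n\to G_m^+$ by sending vertices born by time $m$ to their images in $G_m$, and vertices born at time $2t$ to their images in $G_{2t}$.

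\begin{lemma}
The map $\rho_{m,n}$ is adapted.
\end{lemma}
\begin{proof}
Whether a map belongs to a given promise depends only on its base and on its projection to the time when the promise was made. For promises made by time $m$, and for those made by (B) at time $2t$, this projection is determined by the base together with the composite with $\rho_{m,n}$. A promise made by (J) at time $2t$ contains all paths of length two with a given base, if it contains one. Finally, $\rho_{m,n}s$ is injective for each promised $s$, since the original members of every promise are injective, and the bases used at time $2t$ are mature.
\end{proof}

\subsection{The Limit}

Let $X$ be the set of sequences $x=(x_n)_{n\geq b}$, where $x_b\in G_b$ is born at time $b$ and each $x_{n+1}\in H_{n+1}$ lies over $x_n$. We say that $x$ is born at time $b$, and write $\pi_n(x)=x_n$. Declare $x$ and $y$ adjacent if $x_n$ and $y_n$ are adjacent whenever both are defined. Give $X$ the topology generated by the fibers of the maps $\pi_n$. \textbf{This graph $X$ is fixed for the rest of the paper.}

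The fibers are compact and open, and every vertex has at least two preimages at the next stage. So $X$ is Hausdorff, locally compact, second countable and totally disconnected, with no isolated points. Adjacency is a closed relation. Every vertex of $G_n$ has a neighbor, so by the definition of a cover and the doubling of vertices, every element of $X$ has infinitely many neighbors.

We will use two further observations freely. First, if a finite subgraph $U$ of $X$ is born by time $n$ and $\pi_n$ is injective on it, then $\pi_n(U)$ survives. Second, by K\"onig's lemma, if $A\sub X$ and a copy of $B$ over $\pi_m(A)$ lifts to a copy over $\pi_n(A)$ for all $n\geq m$, then it lifts to a copy of $B$ over $A$ in $X$.

\section{Predimension under Limits}

The rules (R) and (B) respond to configurations in the finite graphs, and these need not come from configurations in $X$. In this section we determine which of them can occur near a fixed strong subset of $X$. We start with a single projection.

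\begin{lemma}\label{L: descent}
Let $U\sub G_n$ survive, and let $\rho$ be adapted. Then $\delta(\rho U)\le\delta(U)$, and equality holds only if $\rho$ is injective on $U$.
\end{lemma}
\begin{proof}
We use induction on $|U|$. Let $S$ be removable, and let $U'=U\sm S$. Note that $\rho$ is injective on the union of $S$ and its neighbors in $U$. Let $S_0$ be the set of $v\in S$ with $\rho(v)\in\rho U'$. The vertices of $S\sm S_0$, and the edges of $U$ meeting them, have distinct images outside $\rho U'$. Therefore
\begin{equation}\label{E: descent}
\delta(\rho U)-\delta(\rho U')\le\delta(U)-\delta(U')-\delta_U(S_0/U').
\end{equation}
Since $S$ is removable, $\delta_U(S_0/U')\geq 0$, and the desired inequality follows by induction.

Suppose $\delta(\rho U)=\delta(U)$. Then $\rho$ is injective on $U'$, equality holds in \eqref{E: descent}, and $\delta_U(S_0/U')=0$. If $S_0=\emptyset$, we are done. Otherwise, by the definition of a pair, $S_0=S=s(B)$ for a promised map $s$ whose whole image lies in $U$. Equality in \eqref{E: descent} now says that $\rho U=\rho U'$, edges included. So $s'=(\rho|_{U'})^{-1}\rho s$ is a homomorphism into $U'$, with the same base as $s$ and with $\rho s'=\rho s$. Thus $U$ contains a twin, contradicting Lemma \ref{L: survive}.
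\end{proof}

We would like to iterate Lemma \ref{L: descent} down the tower. The image of a surviving graph need not survive, but it does so at all except boundedly many levels. Namely, for $U\sub G_n$, call a level $l<n$ \emph{quiet} for $U$ if $|U(l)|=|U(l+1)|$. Then $U(l+1)\to U(l)$ is an isomorphism, so $U(l)$ survives. At most $|U|$ levels fail to be quiet.

\begin{proposition}\label{P: limits}
Let $C\le X$, and let $k,N\in\mathbb N$. For all sufficiently large $n$, the following hold for every surviving $U\sub G_n$ which contains the graph $\pi_n(C)$ and has $|U|\le k$.
\begin{enumerate}
\item $\delta(U)\geq\delta(C)$.
\item Let $(A,B)$ be a large pair with $A\sub C$, such that $C$ contains all copies of $B$ over $A$ in $X$. Suppose $U$ is obtained by attaching to $\pi_n(C)$ disjoint copies $E_1,\dots,E_r$ of $B$ over $\pi_n(A)$. Then the $E_j$ are lifts of distinct blocks, each attached after time $N$ as a copy of $B$ over the image of $A$.
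\end{enumerate}
\end{proposition}
\begin{proof}
Otherwise there are counterexamples $U_i\sub G_{n_i}$ with $n_i\to\infty$. Passing to a subsequence, we may assume that there are a fixed graph $V\supseteq C$ and isomorphisms $\theta_i:V\to U_i$ extending $\pi_{n_i}$. We may also assume that each $v\in V$ behaves in one of two ways. Either the birth time of $\theta_i(v)$ tends to infinity, or there is $\varphi(v)\in X$ such that, for each large $m$, the image of $\theta_i(v)$ in $G_m$ is eventually $\pi_m(\varphi(v))$.

The partial map $\varphi$ is a homomorphism fixing $C$. Let $W\sub X$ be its image. Since $C$ is strong, $\delta(W)\geq\delta(C)$.

Fix $m>\max(N,k+1)$ such that $W$ is born by time $m$ and $\pi_m$ is injective on $W$. Then fix $i$ so large that $n=n_i>m+1$, and that $U=U_i$ satisfies $U(m)=\pi_m(W)$ and $U(m+1)=\pi_{m+1}(W)$. So $m$ is quiet for $U$. As $U$ survives, we count $n$ as quiet too.

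Let $l'<l$ be consecutive quiet levels between $m$ and $n$. Then $l-l'\le k+1$, so $(l',l]$ contains at most one special time, and $\rho=\rho_{l',l}$ is defined. The graph $U(l')$ is obtained from $\rho U(l)$ by deleting the set $D$ of its vertices born after time $l'$. These vertices lie in attached pairs, so $\delta(D/U(l'))\geq 0$ in $\rho U(l)$. By Lemma \ref{L: descent},
\begin{equation}\label{E: chain}
\delta(U(l'))\le\delta(\rho U(l))\le\delta(U(l)).
\end{equation}
Combining these inequalities gives $\delta(U)\geq\delta(W)\geq\delta(C)$. So $U$ satisfies (1).

In the situation of (2) we have $\delta(U)=\delta(C)$, so equality always holds in \eqref{E: chain}. We follow $U$ down through the quiet levels. Assume inductively that $U(l)$ is an isomorphic image of the union of $C$ and some of the $E_j$. By Lemma \ref{L: descent}, so is $\rho U(l)$.

Now we use $\delta(D/U(l'))=0$ in two ways. By Lemma \ref{L: pairs}(1), $D$ is a union of images of entire copies $E_j$. By the definition of a pair, $D$ is also a union of entire attached sets, each occurring with all its edges. Both are descriptions of the connected components of $D$. So the $E_j$ which disappear at this step map isomorphically onto distinct blocks, together with their edges to the base. The remaining ones map isomorphically into $U(l')$, and the induction continues.

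No $E_j$ can remain at level $m$, since $U(m)\cong W$ would then give a copy of $B$ over $A$ in $X$ outside $C$. As $m>N$, we conclude that $U$ satisfies (2). This contradicts the choice of $U$.
\end{proof}

\section{Counting Copies}

We now verify that $X$ is a full plane. The upper bounds on the number of copies come from (R), and the lower bounds from (B).

\subsection{Upper Bounds}

\begin{lemma}\label{L: upper}
Every finite subgraph of $X$ belongs to $\CK$.
\end{lemma}
\begin{proof}
We first show that each non-empty surviving $U$ has $\delta(U)\geq 2$. Let $S$ be removable. If $S$ is not all of $U$, then $\delta(U)\geq\delta(U\sm S)\geq 2$ by induction. Otherwise $U$ is a single vertex, or embeds into a pair belonging to $\CK$. It remains to rule out excessive subgraphs $F\sub X$.

Suppose $F$ is a $4$-cycle. Let $n\geq 2$ be least such that $F$ is born by time $n$ and $\pi_n$ is injective on it. Put $U=\pi_n(F)$ and $\rho=\rho_{n-1,n}$. Since $U$ has a removable set, three of its vertices lie in the image of a promised map, and so have distinct images under $\rho$. Thus $\rho U$ is a path of length two or a $4$-cycle. Either way $\delta(\rho U)=4=\delta(U)$, so $\rho$ is injective on $U$ by Lemma \ref{L: descent}. By the choice of $n$, some vertex of $U$ is born at time $n$.

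If $U$ met two different sets attached at time $n$, it would meet them in opposite vertices with the same two neighbors in $H_n$. These would be two joins over the same base, which (J) does not produce. So $U$ meets exactly one attached set. This is not a join, because (J) attaches a common neighbor only where there was none. Nor is it a block, because $U$ would then be an obstruction whose part in $H_n$ is mature, by Lemma \ref{L: obstructions}(1). So $X$ has no $4$-cycles.

Now suppose $F$ is any other excessive graph. At a large special time $2t$, the graph $\pi_{2t}(F)$ is mature and survives, so it has a removable set. Its minimum degree is at least $3$, so the witness belongs to a promise on $G_{2t}$ whose pair is large. This promise was made before time $2t$, as $F$ is born by time $t$. But then (R) has deleted the witness, a contradiction.
\end{proof}

\begin{lemma}\label{L: plane}
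$X$ is a topological projective plane.
\end{lemma}
\begin{proof}
Let $x\ne y$ have the same type, and choose a special time $2t$ at which their images form a mature set. Let $(x',y')$ have the same image in $G_{2t}$ as $(x,y)$. The promises made by (J) are never altered by (R). So for every $n\geq 2t$, the vertices $\pi_n(x')$ and $\pi_n(y')$ have a common neighbor born by time $2t$. By K\"onig's lemma, so do $x'$ and $y'$. This common neighbor is unique by Lemma \ref{L: upper}. Since all degrees are infinite, $X$ is a projective plane.

Moreover, on a neighborhood of $(x,y)$, the common neighbor map has closed graph and takes its values in the compact set of elements born by time $2t$. It is therefore continuous.
\end{proof}

\subsection{Lower Bounds}

The remaining danger is that the blocks over some tuple are attached and released forever, so that the tuple never receives all its copies. This is excluded by Proposition \ref{P: limits}, together with the delay built into the definition of maturity.

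\begin{proposition}\label{P: lower}
Every large pair $(A,B)$ with $A\sub X$ has an obstruction in $X$.
\end{proposition}
\begin{proof}
Suppose not, and write $\mu=\mu(A,B)$. By Lemmas \ref{L: upper} and \ref{L: copies}, there is $C\le X$ containing $A$ and all copies of $B$ over $A$. By assumption, $C\oplus B$ has no excessive subgraph. Fix $N$ such that $\pi_n$ maps $C$ isomorphically onto an induced subgraph of $G_n$ for all $n\geq N$.

Call a block \emph{relevant} if it is attached at a time $2t>2N$ as a copy of $B$ over $\pi_{2t}(A)$. There is at most one at each special time. A relevant block cannot lift to a copy of $B$ over $A$ in $X$, since such a copy would be born too late to lie in $C$. So by K\"onig's lemma:
\begin{itemize}
\item[$(\ddagger)$] For each relevant block and all large $n$, the block has no lift over $\pi_n(A)$.
\end{itemize}

\begin{claim}\label{Cl}
Let $2t$ be a sufficiently large special time, and let $F$ be an obstruction to $(\pi_{2t}(A),B)$ in $H_{2t}$ with $F\sm B$ mature. Then $F$ is standard. Each of its $\mu$ copies in $H_{2t}$ either projects into $\pi_t(C)$ or lifts a relevant block, and no two of them lift the same block.
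\end{claim}
\begin{proof}
Let $U=(F\sm B)\cup\pi_{2t}(C)$. By Lemma \ref{L: obstructions}(2), $|U|$ is bounded independently of $t$. So some level $l$ with $t\le l<2t$ is quiet for $U$. By maturity, $F$ projects isomorphically onto an obstruction to $(\pi_l(A),B)$ in $U(l)$.

Proposition \ref{P: limits}(1), applied to the subgraphs of $U(l)$, gives $\pi_l(C)\le U(l)$. So $F$ is standard by Lemma \ref{L: obstructions}(3). By Lemma \ref{L: copies}, each of its copies in $U(l)$ is contained in $\pi_l(C)$ or disjoint from it. Now apply Proposition \ref{P: limits}(2), with $2N$ in place of $N$, to the copies of the second kind.
\end{proof}

First suppose there are only finitely many relevant blocks. At a large special time $2t$, rule (B) attaches no copy of $B$ over the mature set $\pi_{2t}(A)$. So there is an obstruction as in the claim. By $(\ddagger)$, none of its copies lifts a relevant block. They therefore give $\mu$ disjoint copies of $B$ over $A$ in $C$, and $C\oplus B$ has an excessive subgraph. This is a contradiction.

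So there are infinitely many relevant blocks. Choose one so late that Claim \ref{Cl} holds at all subsequent special times. As long as the image of $A$ is not released from the promise of this block, admissibility provides a lift of the block over it. So by $(\ddagger)$, the base $\pi_{2t}(A)$ is released at some special time $2t$. That is, a member $s$ of the promise, with this base, witnesses a removable set $S$ in a mature excessive graph $F\sub H_{2t}$.

Replacing $S$ by $s^{-1}(S)\sub B$ turns $F$ into an obstruction. By the claim, $F$ consists of $\mu+1$ disjoint copies of $B$ over $\pi_{2t}(A)$, one of which is $s(B)$. Any one of these copies may now play the role of $B$, and there are at least three of them. So, by the claim again, each of the $\mu+1$ copies projects into $\pi_t(C)$ or lifts a relevant block, and no block occurs twice.

At least one relevant block occurs, namely the one below $s(B)$. Let the latest that occurs be attached at time $2t'$, and project the other $\mu$ copies to $H_{2t'}$. Those which project into the image of $C$ remain injective and disjoint in $G_{t'}$, since $t'>N$. The rest lift distinct blocks attached after time $N$ and by time $t'$. So the $\mu$ copies, together with $\pi_{2t'}(A)$, form a mature subgraph of $H_{2t'}$. By rule (B), no copy of $B$ was attached over $\pi_{2t'}(A)$, contradicting the choice of $t'$.
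\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{T: main}]
By Lemma \ref{L: plane}, $X$ is a topological projective plane, and clause (1) was noted in Section 4. By Lemma \ref{L: upper} and Proposition \ref{P: lower}, $X$ is full. So clauses (2) and (3) follow from Proposition \ref{P: full}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: ternary}]
Fix a quadrangle in $X$, and let $(K,\tau)$ be the associated ternary field. Thus $K$ is a line with one point removed, and the non-vertical affine lines have the equations $y=\tau(a,x,b)$. Lines are closed in $X$. They have no isolated points, by the definition of a cover and the doubling of vertices. So $K$ is a locally compact Polish space without isolated points. The map $\tau$ is a composite of joins of distinct points and intersections of distinct lines, and is therefore continuous.

Once the quadrangle is named, $X$ is bi-interpretable with $(K,\tau)$, which is thus the full structure induced on a cofinite subset of a line. The remaining assertions follow from Theorem \ref{T: main}.
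\end{proof}

\begin{proof}[Proof of Theorem \ref{T: collineations}]
Over finitely many parameters, $X$ is the algebraic closure of a basis of a line. Since $|X|=2^{\aleph_0}$, this basis has cardinality $2^{\aleph_0}$. Each of its permutations is elementary, and so extends to a collineation. This gives $2^{2^{\aleph_0}}$ collineations. On the other hand, a separable metrizable space has at most $2^{\aleph_0}$ continuous self-maps. In particular, the stabilizer of the topology in the collineation group has at most $2^{\aleph_0}$ elements, so the orbit of the topology has $2^{2^{\aleph_0}}$.
\end{proof}

\end{document}
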